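# Beating 3/2 for T-Tours in Graphs via a Packing Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Graph $T$-Tour Problem we are given a connected graph and a set $T$ of vertices, and we seek a smallest connected spanning multigraph whose odd-degree vertices are exactly those of $T$. The cases $|T|=0$ and $|T|=2$ are Graph TSP and its path version. Sebő and Vygen gave a $\frac32$-approximation for arbitrary $T$, which matches the integrality ratio of the natural LP. Smaller ratios have since been obtained when $|T|$ is bounded.

We give a deterministic $1.497$-approximation for arbitrary $T$. We first reduce to structured instances, in which deleting a sparse 2-edge-connected core leaves pieces of constant size. We then drop the parity constraints on the core and show that the resulting covering problem is equivalent to a packing problem with a submodular objective. This step resembles the method that Hommelsheim introduced for Path Augmentation, and it yields a short tour when the pieces contain many vertices. Four further tours handle the remaining instances, and a factor-revealing LP bounds the best of the five.

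## 1 Introduction

Routing problems combine two requirements: a solution must be connected, and its degrees must have prescribed parities. Either requirement alone can be met optimally in polynomial time. Meeting one after the other is the basis of the $\frac32$-approximation of Christofides and Serdyukov for the Traveling Salesman Problem (TSP). Better ratios depend on letting the two interact.

We study the version with unit costs and arbitrary parities. Let $G=(V,E)$ be a connected graph and let $T\subseteq V$ have even size. A *$T$-join* is a multiset of edges whose odd-degree vertices are exactly those of $T$. A *$T$-tour*, also called a connected $T$-join, is a $T$-join $F$ for which $(V,F)$ is connected. The *Graph $T$-Tour Problem* asks for a $T$-tour with the fewest edges.

Sebő and Vygen [SV14] gave a $\frac32$-approximation for this problem. No analysis against the natural LP can do better, as a long cycle with two antipodal vertices in $T$ shows. To our knowledge, $\frac32$ has remained the best ratio for unrestricted $T$.

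### 1.1 Our Contribution

We show that $\frac32$ can be beaten for every $T$.

**Theorem 1.** *There is a deterministic polynomial-time $1.497$-approximation algorithm for the Graph $T$-Tour Problem.*

Our plan parallels Hommelsheim's work on Path Augmentation [Hom25], whose terminology we borrow. He reduces to structured instances and uses a covering relaxation with a constraint for each path of the input. A Gallai-type identity turns that relaxation into a problem of packing *tracks*. He approximates the packing problem and compares several candidate solutions in a factor-revealing LP.

The benefit of packing is that the approximation error is proportional to what can be *saved*, and not to the size of the whole solution. We use this as follows. Suppose $z$ vertices lie outside the core. Parity correction inside the core is cheaper by about $z/2$ than the usual bound for the whole graph. Approximating our packing problem loses only about $z/e$. So we gain whenever $z$ is large.

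If $z$ is small, we look at the chords of the core. Many chords give many cycles that can be contracted at a profit. If there are few chords, one maximum-weight $T$-join computation gives a nearly optimal tour.

### 1.2 Previous and Related Work

For Graph TSP, Mömke and Svensson [MS16] obtained the ratio $1.461$, Mucha [Muc14] obtained $\frac{13}{9}$, and Sebő and Vygen [SV14] obtained $\frac75$. Gupta, Sohrabi, and Tunçel [GST26] recently reached $\frac{89}{64}$.

For $|T|=2$, Traub and Vygen [TV18] were the first to go below the integrality ratio, also with ratio $1.497$. Traub, Vygen, and Zenklusen [TVZ19] then reduced the path version to the tour version with an arbitrarily small loss. Their reduction extends to $T$-tours when $|T|$ is bounded. Our algorithm uses neither result.

For arbitrary costs and arbitrary $T$, the ratio was lowered to $\frac{13}{8}$ by Cheriyan, Friggstad, and Gao [CFG15], to $\frac85$ by Sebő [Seb13], and to $\frac{11}{7}$ by Traub [Tra20].

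We build on three earlier ideas.

- The *earmuffs* of [SV14] use pendant ears with one or two inner vertices to help connect the rest of the graph. Our tracks do this for arbitrary pieces of constant size.
- Lemma 8 is the ear-induction step of [SV14], written for cycles.
- Greedily taking long cycles until only short ones remain goes back to Khuller, Raghavachari, and Young [KRY95].

### 1.3 Organization of the Paper

Section 2 states four main lemmas and derives Theorem 1 from them. Sections 3 to 6 prove one lemma each.

### 1.4 Notation

The input graph is simple. We write $N=|V|-1$ and denote the size of a smallest $T$-tour by $\mathrm{opt}$. Every $T$-tour contains a spanning tree, so $\Delta:=\mathrm{opt}-N$ is nonnegative. An optimal $T$-tour uses no edge more than twice.

A $T$-join is *simple* if it uses each edge at most once. A vertex has *correct parity* in a multiset of edges if its degree is odd exactly when it lies in $T$. An *ear* of a subgraph $H$ is a path with two distinct ends in $H$ and at least one inner vertex, all inner vertices being outside $H$. When we contract a vertex set, the new vertex belongs to $T$ exactly when the set contained an odd number of vertices of $T$.

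We use three results from the literature.

**Fact 1** (Edmonds and Johnson [EJ73]). *In a connected multigraph with arbitrary rational edge weights, a simple $T$-join of minimum or maximum weight can be computed in polynomial time for every even vertex set $T$.*

**Fact 2** (Dirac [Dir52]). *A 2-connected graph that contains a path with $\lambda$ edges contains a cycle with at least $\sqrt\lambda$ edges.*

**Fact 3** (Buchbinder and Feldman [BF24]). *For every fixed $\varepsilon>0$, there is a deterministic polynomial-time $(1-\frac1e-\varepsilon)$-approximation for maximizing a nonnegative monotone submodular function, given by a value oracle, over the independent sets of a matroid.*

A randomized version of Fact 3 was proved earlier in [CCPV11]. We also need a standard consequence of Fact 1.

**Fact 4.** *Let $H$ be a 2-edge-connected multigraph, $T'\subseteq V(H)$ an even set, and $W\subseteq E(H)$. In polynomial time we can find a simple $T'$-join in $H$ containing at most half of $W$, and one containing at least half of $W$.*

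*Proof.* Each edge $e$ lies on a cycle. Taking the symmetric difference with this cycle pairs the simple $T'$-joins that contain $e$ with those that do not. So on average a simple $T'$-join contains half of $W$. Apply Fact 1 with weight $1$ on $W$ and $0$ elsewhere. ∎

## 2 Overview of Our Approach

The algorithm has four steps.

**1. Reduction to Structured Instances.** We find a 2-edge-connected core that has barely more edges than vertices and whose deletion leaves small pieces.

**2. Relaxation and Track Packing.** We compute a connected spanning multigraph with correct parities outside the core, and then repair the parities inside the core. This gives the first tour.

**3. Using Many Chords.** We contract the pieces into the core and use its chords to build three more tours.

**4. Using Few Chords.** We compute a $T$-join that prefers core edges and make it connected. This gives the fifth tour.

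We return the smallest of the five tours.

### 2.1 Reduction to Structured Instances

Let $s=16\cdot10^{12}$.

**Definition 1** (Structured instance). A *structured instance* is an instance $(G,T)$ together with a subgraph $H=(A,E_H)$, called the *core*, and an ordering $v_1,\dots,v_a$ of $A$. With $k:=|E_H|-a+1$, we require the following.

- **(S1)** $H$ is 2-edge-connected and $k\le 0.0003\,N$.
- **(S2)** Every component of $G-A$ has at most $s$ vertices.
- **(S3)** Every $v_i$ with $i>1$ has a neighbor in $H$ of smaller index, and every $v_i$ with $i<a$ has one of larger index.
- **(S4)** At most $k$ indices $i<a$ satisfy $v_iv_{i+1}\notin E_H$. We call them *breaks*.

The vertex sets of the components of $G-A$ are called *pieces*. We put $z=|V\setminus A|$, so that
$$a-1=N-z\qquad\text{and}\qquad |E_H|=N-z+k. \tag{1}$$

**Lemma 1.** *Let $\alpha\ge1$. A polynomial-time $\alpha$-approximation for structured instances yields one for all instances.*

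From now on, outside Section 3, the instance is structured.

### 2.2 Relaxation and Track Packing

A *relaxed tour* is a connected spanning multigraph in which all vertices outside $A$ have correct parity. The edges at a piece $K$ must attach $K$ to the core and give its vertices correct parity. This never takes more than $2|K|$ edges.

We can improve on that baseline by using fewer edges, or by choosing edges that also connect core vertices to each other. The total saving is a submodular function, so Fact 3 recovers 63% of the best possible saving.

**Lemma 2.** *In polynomial time we can compute a $T$-tour of size at most*
$$\tfrac32N-0.13\,z+0.63\,\Delta+\tfrac12k .$$

### 2.3 Using Many Chords

For each piece $K$, contract a spanning tree of $G[K]$ together with one edge from $K$ to $A$. In total this contracts $z$ edges. Delete loops, and keep one edge from each parallel class, choosing the edge of $H$ if there is one. The result is an instance $(G^\circ,T^\circ)$ on the vertex set $A$, and $H$ is a spanning subgraph of $G^\circ$.

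**Definition 2** (Chords). A *chord* is an edge $v_jv_i$ of $G^\circ$ outside $E_H$, where $j<i$. Its *lower end* is $v_j$ and its *upper end* is $v_i$. The chord is *long* if $i-j\ge3$. It is *triangular* if $i=j+2$ and neither $j$ nor $j+1$ is a break.

We use three parameters:

- $t_1$ is the number of vertices that are the upper end of a long chord;
- $t_2$ is the number of vertices that are the lower end of a long chord;
- $t_3$ is the number of triangular chords.

**Lemma 3.** *Let $U=\frac32N+\frac12z+2k$. In polynomial time we can compute three $T$-tours, of sizes at most*
$$U-\tfrac16t_1,\qquad U-\tfrac16t_2,\qquad\text{and}\qquad U-\tfrac14t_3 .$$

### 2.4 Using Few Chords

The core has only $k$ independent cycles. A $T$-join with many core edges therefore has few components and is cheap to connect. If there are few chords, an optimal tour provides a suitable $T$-join.

**Lemma 4.** *In polynomial time we can compute a $T$-tour of size at most*
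$$N+\Delta+2z+2t_1+2t_2+t_3+8k .$$

### 2.5 Proof of Theorem 1

By Lemma 1 we may assume that the instance is structured. Let $\mathrm{alg}$ be the size of the smallest of the five tours. Lemmas 2 to 4 give the constraints of a factor-revealing LP in the variables $z,t_1,t_2,t_3\ge0$. We list them with dual multipliers.

| Constraint | Multiplier |
|---|---|
| $\mathrm{alg}\le\frac32N-0.13z+0.63\Delta+\frac12k$ | $124$ |
| $\mathrm{alg}\le\frac32N+\frac12z-\frac16t_1+2k$ | $12$ |
| $\mathrm{alg}\le\frac32N+\frac12z-\frac16t_2+2k$ | $12$ |
| $\mathrm{alg}\le\frac32N+\frac12z-\frac14t_3+2k$ | $4$ |
| $\mathrm{alg}\le N+\Delta+2z+2t_1+2t_2+t_3+8k$ | $1$ |

In the weighted sum the terms $t_1,t_2,t_3$ cancel, which leaves
$$153\,\mathrm{alg}\le229\,N-0.12\,z+79.12\,\Delta+126\,k .$$
By (S1), the right-hand side is at most $229.04\,(N+\Delta)=229.04\cdot\mathrm{opt}$. Since $153\cdot1.497=229.041$, we get $\mathrm{alg}\le1.497\cdot\mathrm{opt}$. ∎

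## 3 Reduction to Structured Instances

This section proves Lemma 1.

**Lemma 1 (restated).** *Let $\alpha\ge1$. A polynomial-time $\alpha$-approximation for structured instances yields one for all instances.*

### 3.1 The Algorithm

We begin with the usual decomposition into blocks. For a block $B$, let $T_B$ consist of the vertices $v$ of $B$ whose component in $G-E(B)$ contains an odd number of vertices of $T$. A multiset of edges is a $T$-tour exactly when its restriction to each block $B$ is a $T_B$-tour of $B$. So the blocks can be solved separately.

We solve blocks with at most $10^4$ vertices by enumeration. We may therefore assume that $G$ is 2-connected and $N\ge10^4$. It remains to construct a core and an ordering.

Put $\ell=10^4$ and $\lambda=16\ell^2$, so that $s=\ell\lambda$. Start with any cycle as $H$, and let $A$ always denote its current vertex set.

**Phase 1.** While $H$ has an ear with at least $\ell$ inner vertices, add such an ear to $H$.

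**Phase 2.** Compute a depth-first search forest of $G-A$. Let $Z$ be the set of vertices whose subtree has more than $s$ vertices. While some vertex of $Z$ is outside $H$, add an ear through that vertex.

To find an ear in Phase 1, enumerate all paths $u,x_1,\dots,x_\ell$ with $u\in A$ and $x_1,\dots,x_\ell\notin A$. For each, test whether $x_\ell$ can reach $A\setminus\{u\}$ in $G-\{u,x_1,\dots,x_{\ell-1}\}$. The ears in Phase 2 exist by the fan version of Menger's theorem. Both phases run in polynomial time.

### 3.2 Proof of Correctness of the Algorithm

**Lemma 5.** *After Phase 1, every path in $G-A$ has at most $\lambda$ vertices.*

*Proof.* Suppose a component $K$ of $G-A$ contains a path with $\lambda$ edges. Take $G[K\cup A]$, contract $A$, and remove loops and parallel edges. This graph is 2-connected. Indeed, deleting the contracted vertex leaves the connected set $K$. After deleting a vertex of $K$, every other vertex can still reach $A$, because $G$ is 2-connected.

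By Fact 2, the graph has a cycle with at least $4\ell$ edges. In $G$, these edges form either an ear with at least $\ell$ inner vertices or a cycle $C$ with at most one vertex in $A$. The first case contradicts the end of Phase 1. In the second case we also find such an ear.

- If $C$ avoids $A$, take two disjoint paths between $C$ and $A$, and join them by the longer arc of $C$.
- If $C$ meets $A$ in a vertex $u$, take a shortest path in $G-u$ from $C-u$ to $A\setminus\{u\}$. Join it to $u$ by the longer arc of $C$.

Either ear has at least $2\ell$ inner vertices, a contradiction. ∎

*Proof of Lemma 1.* The graph $H$ is built from a cycle by adding ears. So it is 2-connected, and $k$ equals one plus the number of ears. Phase 1 adds at most $N/\ell$ ears.

The vertices of $Z$ with no child in $Z$ have disjoint subtrees, so there are at most $N/s$ of them. Their paths to the roots cover $Z$. By Lemma 5, $|Z|\le\lambda N/s=N/\ell$. Hence $k\le1+2N/\ell\le3N/\ell$, which is (S1).

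In a depth-first search forest, every edge of the graph joins an ancestor and a descendant. The set $Z$ is closed under taking ancestors. So each final piece lies in the subtree of a vertex outside $Z$, and it has at most $s$ vertices. This is (S2).

For the ordering we use the ear construction of an $st$-numbering [LEC67]. Order the first cycle along a Hamiltonian path of that cycle. When an ear with ends $u$ and $u'$ is added, where $u$ precedes $u'$, insert its inner vertices directly after $u$, in their order from $u$ to $u'$. Each new vertex has an earlier and a later neighbor, so (S3) is preserved. Each insertion increases the number of breaks by at most one, which gives (S4). ∎

## 4 Relaxation and Track Packing

This section proves Lemma 2.

**Lemma 2 (restated).** *In polynomial time we can compute a $T$-tour of size at most $\frac32N-0.13z+0.63\Delta+\frac12k$.*

### 4.1 The Packing Problem

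**Definition 3** (Track). A *track* of a piece $K$ is a multiset $F$ of at most $2|K|$ edges, each with an end in $K$, such that

1. every vertex of $K$ has correct parity in $F$, and
2. every vertex of $K$ is joined to $A$ by a path in $F$.

Its *slack* is $\sigma(F)=2|K|-|F|\ge0$. A *packing* is a set of tracks with at most one track per piece.

By (S2), all tracks can be listed in polynomial time. The packings are the independent sets of a partition matroid.

For a track $F$, let $\Gamma_F$ be the set of pairs of vertices of $A$ that are joined by a path in $F$. For a set $\mathcal S$ of tracks, let $r(\mathcal S)$ be the rank of $\bigcup_{F\in\mathcal S}\Gamma_F$ in the graphic matroid of the complete graph on $A$. The *value* of $\mathcal S$ is
$$f(\mathcal S)=r(\mathcal S)+\sum_{F\in\mathcal S}\sigma(F).$$
The matroid rank of a union of sets is a monotone submodular function of the chosen sets. The slacks are nonnegative. So $f$ is nonnegative, monotone, and submodular, and it can be evaluated in polynomial time.

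Suppose $\mathcal S$ has exactly one track per piece, and let $Y_{\mathcal S}$ be the union of its tracks. Every component of $(V,Y_{\mathcal S})$ meets $A$, and tracks of different pieces meet only in $A$. Hence $(V,Y_{\mathcal S})$ has $c_{\mathcal S}=a-r(\mathcal S)$ components. Also $|Y_{\mathcal S}|=2z-\sum_{F\in\mathcal S}\sigma(F)$. With (1), this gives
$$|Y_{\mathcal S}|+c_{\mathcal S}-1=N+z-f(\mathcal S). \tag{2}$$

The next two lemmas show that the minimum size of a relaxed tour and the maximum value of a packing add up to $N+z$. This is our counterpart of the covering–packing identity in [Hom25].

**Lemma 6.** *For every relaxed tour $Y$ there is a packing $\mathcal S$ with one track per piece and $f(\mathcal S)\ge N+z-|Y|$.*

*Proof.* Fix a piece $K$. The edges of $Y$ with an end in $K$ satisfy conditions 1 and 2 of Definition 3. Let $F_K$ be a minimal sub-multiset of them that still satisfies both.

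We show that $|F_K|\le2|K|$. After contracting $A$, the multiset $F_K$ forms a connected graph on $|K|+1$ vertices. Fix a spanning tree of this graph, which has $|K|$ edges. The remaining edges contain no cycle and no parallel pair, since deleting one would preserve both conditions. So there are at most $|K|$ remaining edges, and $F_K$ is a track.

Let $\mathcal S$ consist of the tracks $F_K$. The multiset $Y$ contains $Y_{\mathcal S}$ and is connected, so $|Y|\ge|Y_{\mathcal S}|+c_{\mathcal S}-1$. Now apply (2). ∎

**Lemma 7.** *Given a packing $\mathcal S$, we can compute in polynomial time a relaxed tour of size at most $N+z-f(\mathcal S)$.*

*Proof.* By Lemma 6, every piece has a track. Add a track to $\mathcal S$ for each piece that has none in $\mathcal S$. This does not decrease $f$. Then add $c_{\mathcal S}-1$ edges of $H$ to $Y_{\mathcal S}$ to make it connected. These edges change no degree outside $A$, so the result is a relaxed tour. Its size is given by (2). ∎

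### 4.2 From a Packing to a Tour

*Proof of Lemma 2.* An optimal $T$-tour is a relaxed tour. By Lemma 6, some packing has value at least $z-\Delta$. Since $1-\frac1e>0.63$, Fact 3 finds a packing of value at least $0.63(z-\Delta)$. Lemma 7 turns it into a relaxed tour $Y$ with
$$|Y|\le N+0.37\,z+0.63\,\Delta .$$

The vertices of incorrect parity in $Y$ form an even set $T'\subseteq A$. By Fact 4 and (1), we find a $T'$-join in $H$ with at most $\frac12(N-z+k)$ edges. Adding it to $Y$ gives a $T$-tour of the claimed size. ∎

## 5 Using Many Chords

This section proves Lemma 3.

**Lemma 3 (restated).** *Let $U=\frac32N+\frac12z+2k$. In polynomial time we can compute three $T$-tours, of sizes at most $U-\frac16t_1$, $U-\frac16t_2$, and $U-\frac14t_3$.*

We first bound the cost of undoing a contraction.

**Lemma 8.** *Let $C$ be an edge or a cycle of a multigraph, and suppose we are given a tour of the instance obtained by contracting $C$. We can extend it to a tour of the original instance by adding*

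1. *at most $2$ edges if $C$ is an edge, and*
2. *at most $\frac32(m-1)-\frac12$ edges if $C$ is a cycle with $m\ge4$ edges.*

*Proof.* View the given tour in the original graph. The vertices of incorrect parity form an even set $T'\subseteq V(C)$. It suffices to add a $T'$-tour of $C$. If $C$ is an edge, one or two copies of it will do.

Let $C$ be a cycle. If $T'=\emptyset$, add $C$, and note that $m\le\frac32m-2$. Otherwise the edges of $C$ split into two nonempty $T'$-joins $J$ and $J'$ with $|J|\ge|J'|$. Add $J$ once, and add all but one edge of $J'$ twice. This is a $T'$-tour of $C$ with $m+|J'|-2\le\frac32m-2$ edges. ∎

By the first part, applied $z$ times:

> (L) Every $T^\circ$-tour of $G^\circ$ extends to a $T$-tour of $G$ with at most $2z$ additional edges.

For the rest of this section we work in $G^\circ$.

**Lemma 9.** *In polynomial time we can compute a $T^\circ$-tour of size at most $\frac32|E_H|-\frac16t_1+\frac12k$.*

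*Proof.* Define a spanning tree $B$ of $H$ by giving each $v_i$ with $i>1$ a parent of smaller index. The parent is $v_{i-1}$ if $i-1$ is not a break, and otherwise any neighbor provided by (S3). The restriction of $B$ to any prefix $\{v_1,\dots,v_i\}$ is a tree.

Call $i$ *usable* if $v_i$ is the upper end of a long chord and none of $i-3$, $i-2$, $i-1$ is a break. By (S4), at least $t_1-3k$ indices are usable. Let $I$ be a largest set of usable indices that agree modulo $3$. Then $|I|\ge\frac13t_1-k$.

We process $I$ in increasing order. For $i\in I$, take a long chord $v_jv_i$ with $j\le i-3$. Together with the path between its ends in the current contracted copy of $B$, it forms a cycle $C_i$. We contract $C_i$. This merges only vertices among $v_1,\dots,v_i$. Its effect on $B$ is to contract a path, so $B$ remains a tree.

We claim that $C_i$ has at least four edges. When $i$ is processed, earlier steps have merged only vertices among $v_1,\dots,v_{i-3}$. The restriction of $B$ to $\{v_1,\dots,v_i\}$ consists of its restriction to $\{v_1,\dots,v_{i-3}\}$ and the pendant path $v_{i-3}v_{i-2}v_{i-1}v_i$. The three edges of this path are still uncontracted, and they all lie between $v_i$ and $v_j$. With the chord, they prove the claim.

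In total we contract $c=\sum_{i\in I}(|E(C_i)|-1)$ edges of $H$. What remains of $H$ is a spanning 2-edge-connected multigraph, possibly with loops, that has $|E_H|-c$ edges. By Fact 4, we find a simple join with correct parities that contains at least half of them. Adding two copies of every other edge gives a tour of the contracted instance of size at most $\frac32(|E_H|-c)$.

Finally, undo the contractions in reverse order. By Lemma 8, this adds at most $\frac32c-\frac12|I|$ edges. The total is at most $\frac32|E_H|-\frac12|I|$. ∎

**Lemma 10.** *In polynomial time we can compute a $T^\circ$-tour of size at most $\frac32|E_H|-\frac14t_3$.*

*Proof.* Choose $m\ge\frac12t_3$ triangular chords $v_iv_{i+2}$ whose indices $i$ have the same parity. Their triangles $v_iv_{i+1}v_{i+2}$ are edge-disjoint. In each, call $v_iv_{i+1}$ the *first* edge and $v_{i+1}v_{i+2}$ the *second* edge.

Let $W$ be $E_H$ without the $m$ second edges. By Fact 4, we find a simple $T^\circ$-join $J$ in $H$ with $|W\setminus J|\le\frac12|W|$. Taking $J$ once and $E_H\setminus J$ twice gives a $T^\circ$-tour. In each chosen triangle we now replace the copies of its two core edges as follows.

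- If both are in $J$, we change nothing.
- If exactly one is in $J$, we use one copy of the other core edge and one copy of the chord.
- If neither is in $J$, we use each of the three triangle edges once.

Each replacement preserves all parities and keeps the three vertices connected. Afterwards a triangle contributes two edges if its first edge is in $J$, and at most three otherwise. So the tour has size at most
$$|E_H|+|W\setminus J|\le\tfrac32|E_H|-\tfrac12m. \qquad ∎$$

*Proof of Lemma 3.* Properties (S3) and (S4) also hold for the reversed ordering, so Lemma 9 holds with $t_2$ in place of $t_1$. Apply Lemma 9 in both directions and Lemma 10 once, and extend the three tours by (L). By (1), we have $\frac32|E_H|+\frac12k+2z=U$, which gives the three bounds. ∎

## 6 Using Few Chords

This section proves Lemma 4.

**Lemma 4 (restated).** *In polynomial time we can compute a $T$-tour of size at most $N+\Delta+2z+2t_1+2t_2+t_3+8k$.*

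We again work in $G^\circ$. Give weight $w(e)=1$ to each edge of $H$ and weight $w(e)=-1$ to each chord. We first show that a heavy join gives a short tour.

**Lemma 11.** *Every simple $T^\circ$-join $X$ can be extended in polynomial time to a $T^\circ$-tour of size at most $2(a-1)-w(X)+2k$.*

*Proof.* Only $k$ edges of $H$ lie outside a fixed spanning tree of $H$. So $X$ contains a forest with at least $|X\cap E_H|-k$ edges, and $(A,X)$ has at most $a-|X\cap E_H|+k$ components. Connect these components by doubled edges. The result is a $T^\circ$-tour of size at most
$$|X|+2\bigl(a-1-|X\cap E_H|+k\bigr)=2(a-1)-w(X)+2k. \qquad ∎$$

Next we show that a heavy join exists.

**Lemma 12.** *There is a simple $T^\circ$-join of weight at least $2(a-1)-\mathrm{opt}-2t_1-2t_2-t_3-6k$.*

*Proof.* Let $O$ be an optimal $T^\circ$-tour of $G^\circ$. Contraction maps $T$-tours to $T^\circ$-tours, so $|O|\le\mathrm{opt}$. Let $X$ be the set of edges that $O$ uses once, and let $d$ be the number of edges that it uses twice. Then $X$ is a simple $T^\circ$-join with $|X|=|O|-2d$.

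Fix a spanning tree $S$ contained in $O$. The tour $O$ has $|O|-d$ distinct edges, so $|X\setminus S|\le|O|-d-(a-1)$. Hence
$$|X|-2|X\setminus S|\ge2(a-1)-\mathrm{opt}. \tag{3}$$

We count the chords in $X\cap S$. Let $Q$ be the set of triangular ones, so $|Q|\le t_3$. The long ones form a forest on at most $t_1+t_2$ vertices, so there are at most $t_1+t_2$ of them. Every other chord is either $v_iv_{i+1}$ with $i$ a break, or $v_iv_{i+2}$ with $i$ or $i+1$ a break. There are at most $3k$ of these. Therefore
$$w(X)=|X|-2|X\setminus E_H|\ \ge\ |X|-2\bigl(t_1+t_2+|Q|+3k\bigr)-2\,|(X\setminus S)\setminus E_H| . \tag{4}$$

Let $X'$ be the symmetric difference of $X$ and the triangles of all chords in $Q$. It is again a simple $T^\circ$-join. To compute its weight, split $Q$ into maximal runs
$$v_iv_{i+2},\ v_{i+1}v_{i+3},\ \dots,\ v_jv_{j+2}.$$
Modulo $2$, the triangles of such a run add up to its chords and the two *end edges* $v_iv_{i+1}$ and $v_{j+1}v_{j+2}$. Different runs have different end edges.

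Removing the chords of $Q$ raises the weight by $|Q|$. Switching the two end edges of a run lowers the weight only if both are in $X$, and then by $2$. In that case one of them is outside $S$. Indeed, the run and its end edges form a nonempty subgraph with even degrees, which the tree $S$ cannot contain. It follows that
$$w(X')\ge w(X)+|Q|-2\,|(X\setminus S)\cap E_H| .$$
Combining this with (4) gives
$$w(X')\ge|X|-2|X\setminus S|-2t_1-2t_2-|Q|-6k .$$
The lemma follows from (3) and $|Q|\le t_3$. ∎

*Proof of Lemma 4.* Compute a simple $T^\circ$-join of maximum weight by Fact 1. By Lemmas 11 and 12, it extends to a $T^\circ$-tour of size at most $\mathrm{opt}+2t_1+2t_2+t_3+8k$. Now apply (L) and use $\mathrm{opt}=N+\Delta$. ∎

## 7 Conclusion

We gave a $1.497$-approximation for the Graph $T$-Tour Problem with no restriction on $T$. The proof combines a decomposition into a sparse core and small pieces, a packing form of the relaxation that ignores parity on the core, and a trade-off on the number of chords.

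The improvement over $\frac32$ is small, and the running time is a polynomial of very high degree. Two steps look wasteful: the factor $1-\frac1e$ in the packing problem, and the price of two edges per vertex for contracting the pieces. Improving either one would lower the ratio through the same LP.

We leave open whether $T$-tours in graphs can be approximated as well as Graph TSP, up to an arbitrarily small error. We also leave open whether $\frac32$ can be reached for arbitrary costs.

## References

- [BF24] N. Buchbinder and M. Feldman. Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint. FOCS 2024.
- [CCPV11] G. Calinescu, C. Chekuri, M. Pál, and J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.* 40, 2011.
- [CFG15] J. Cheriyan, Z. Friggstad, and Z. Gao. Approximating minimum-cost connected $T$-joins. *Algorithmica* 72, 2015.
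- [Dir52] G. A. Dirac. Some theorems on abstract graphs. *Proc. London Math. Soc.* (3) 2, 1952.
- [EJ73] J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. *Math. Programming* 5, 1973.
- [GST26] S. Gupta, M. Sohrabi, and L. Tunçel. Approximating graphic TSP by $b$-matchings. arXiv:2611.13585, 2026.
- [Hom25] F. Hommelsheim. Improved approximation algorithms for path and forest augmentation via a novel relaxation. arXiv preprint, May 2025.
- [KRY95] S. Khuller, B. Raghavachari, and N. E. Young. Approximating the minimum equivalent digraph. *SIAM J. Comput.* 24, 1995.
- [LEC67] A. Lempel, S. Even, and I. Cederbaum. An algorithm for planarity testing of graphs. In *Theory of Graphs*, 1967.
- [MS16] T. Mömke and O. Svensson. Removing and adding edges for the traveling salesman problem. *J. ACM* 63, 2016.
- [Muc14] M. Mucha. 13/9-approximation for graphic TSP. *Theory Comput. Syst.* 55, 2014.
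- [Seb13] A. Sebő. Eight-fifth approximation for the path TSP. IPCO 2013.
- [SV14] A. Sebő and J. Vygen. Shorter tours by nicer ears: 7/5-approximation for the graph-TSP, 3/2 for the path version, and 4/3 for two-edge-connected subgraphs. *Combinatorica* 34, 2014.
- [Tra20] V. Traub. Improving on best-of-many-Christofides for $T$-tours. *Oper. Res. Lett.* 48, 2020.
- [TV18] V. Traub and J. Vygen. Beating the integrality ratio for $s$-$t$-tours in graphs. FOCS 2018.
- [TVZ19] V. Traub, J. Vygen, and R. Zenklusen. Reducing path TSP to TSP. arXiv:1907.10376, 2019.
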